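\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,stmaryrd}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\z}{\mathsf{z}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\triangleright}
\newcommand{\rb}{\overline{\rho}}
\newcommand{\db}[1]{\llbracket #1\rrbracket}
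\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}

\title{Post-Lie algebras of derivations from the Leibniz rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jacques and Zambotti showed that, for a commutative algebra $\A$, the space
$\A\otimes\Der(\A)$ is a post-Lie algebra whose enveloping algebra, with the
Guin--Oudom product, is a Hopf algebra acting on $\A$. We give a short
self-contained proof over any field. The action is defined first, the product
is written in closed form, and one application of the Leibniz rule shows that
the action is multiplicative. The post-Lie identities and the Hopf algebra
structure follow, with no appeal to the theorem of Guin--Oudom or to its
post-Lie version. We then recover the structure group of
Linares--Otto--Tempelmayr.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

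The subject of this paper is the Hopf algebra behind the multi-index approach
to regularity structures \cite{Hai14}. Linares, Otto and Tempelmayr \cite{LOT}
built it from derivations of an algebra of power series, and Bruned and
Katsetsiadis \cite{BK} recognised the underlying operation as a post-Lie
product. Jacques and Zambotti \cite{JZ} then found the general statement. For
every commutative algebra $\A$ the space $\A\otimes\Der(\A)$ is post-Lie, and
the enveloping algebra of any sub-post-Lie algebra is a Hopf algebra for an
explicit product $\star$, which is represented on $\A$ by
\[
\rb\big((a_1\otimes D_1)\cdots(a_n\otimes D_n)\big)
=a_1\cdots a_n\cdot(D_1\circ\cdots\circ D_n).
\]
This is the result that we reprove, as Theorem \ref{thm:main} below. It gathers
Theorems 3.1 and 3.11 and Propositions 3.7, 3.8 and 3.14 of \cite{JZ}, together
with the Hopf algebra statements which are quoted there.

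The proof in \cite{JZ} starts by checking the post-Lie axioms. It then calls on
the construction of Oudom--Guin \cite{OG}, in the form given by Ebrahimi-Fard,
Lundervold and Munthe-Kaas \cite{ELM}. There the post-Lie product is extended
to words by a recursion, which must be shown to pass to the enveloping algebra,
and the identities leading to associativity are proved by induction. Next,
$\rb$ is defined through an isomorphism with a second enveloping algebra. Two
more inductions produce the closed formulae. An alternative is to define
$\star$ by transport from the second enveloping algebra, see \cite{MQS,EMQ}.
Associativity is then automatic, but one still needs the post-Lie axioms
beforehand and the identification of $\star$ and $\rb$ afterwards.

We go in the opposite direction. The displayed formula makes sense before any
post-Lie structure is known, and we take it as a definition. It gives a closed
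definition of $\star$, for which $\rb(u\star v)=\rb(u)\circ\rb(v)$ is just the
Leibniz rule (Lemma \ref{lem:key}). The case of two letters yields the post-Lie
associator identity, and the general case yields associativity. There is no
recursion to solve, and the only outside facts needed are the standard ones on
enveloping algebras recalled in Section \ref{sec:env}.

The individual ingredients have predecessors. Operators with ``frozen''
coefficients, and their composition with one vector field, appear in
Munthe-Kaas--Wright \cite[\S 2.3]{MW}. The smooth version of the post-Lie
structure is \cite[Proposition 2.10]{ML}, and the case of commuting derivations
is in \cite{Bur}. Grossman and Larson \cite{GL} let Hopf algebras of trees act
on commutative algebras, and the operators $\rb(u)$ form the basis used in
\cite{LOT}. The closest recent work is that of Busnot Laurent, Li and Sheng
\cite{BLS}. Their smash products obey the same composition rule, but are Hopf
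algebroids over $\A$ rather than Hopf algebras over the ground field, and their
theorem on enveloping algebras starts from \cite{ELM}. Finally, the computation
\eqref{eq:assoc} and the triangularity argument of Section \ref{sec:sub} are
those of \cite{OG,ELM}. Our contribution is the order of the argument, which
removes the recursive part of that construction for algebras of derivations.

The paper is organised as follows. Section \ref{sec:post} fixes the notation.
Section \ref{sec:der} contains the theorem and its whole proof. Sections
\ref{sec:multi} and \ref{sec:group} treat the application of \cite{JZ} to the
structure group. There we adjoin one variable, which replaces the Fa\`a di
Bruno computation and the case analysis of \cite[\S 5]{JZ}.

\section{Post-Lie algebras and their enveloping algebras}\label{sec:post}

\subsection{Post-Lie algebras}
We work over an arbitrary field $\K$.

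\begin{definition}
A \textbf{post-Lie algebra} is a Lie algebra $(L,[\cdot,\cdot])$ with a
bilinear product $\tr$ such that, for all $x,y,z\in L$,
\begin{align}
x\tr[y,z]&=[x\tr y,z]+[y,x\tr z],\tag{P1}\label{P1}\\
[x,y]\tr z&=\mathsf a(x,y,z)-\mathsf a(y,x,z),\tag{P2}\label{P2}
\end{align}
where $\mathsf a(x,y,z):=x\tr(y\tr z)-(x\tr y)\tr z$. We set
$\db{x,y}:=x\tr y-y\tr x+[x,y]$.
\end{definition}

\subsection{The enveloping algebra}\label{sec:env}
Let $\U(L)$ be the enveloping algebra of a Lie algebra $(L,[\cdot,\cdot])$,
with unit $\one$ and with its product written as concatenation. We call the
elements of $L$ letters, and we denote by $\U^{(n)}(L)$ the span of the words
with at most $n$ letters. We use the universal property of $\U(L)$ and the
Poincar\'e--Birkhoff--Witt (PBW) theorem \cite[\S I.2]{Bou}: given an ordered
basis of $L$, the non-decreasing words of length at most $n$ in that basis form
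a basis of $\U^{(n)}(L)$. In particular $\U(L)\subseteq\U(\g)$ if $L$ is a Lie
subalgebra of $\g$.

The algebra $\U(L)$ is a cocommutative Hopf algebra. Its counit $\varepsilon$
vanishes on non-empty words, and its coproduct is the coshuffle
\[
\Delta u=\sum_{I\sqcup J=\{1,\dots,n\}}u_I\otimes u_J,\qquad u=x_1\cdots x_n,
\]
where $u_I$ is the subword of $u$ indexed by $I$. We write
$u^{(1)}\otimes\cdots\otimes u^{(m)}$ for the iterated coproduct, omitting the
summation sign. It is the sum over all ways of dealing the letters of $u$ into
$m$ subwords, so the superscripts may be permuted freely.

\subsection{The Guin--Oudom rules}
If $L$ is post-Lie, a \textbf{Guin--Oudom extension} is a bilinear product
$\tr$ on $\U(L)$ which extends that of $L$ and satisfies, for $x\in L$ and
$u,v,w\in\U(L)$,
\begin{align}
\one\tr w&=w,\qquad u\tr\one=\varepsilon(u)\one,\tag{G1}\label{G1}\\
(xv)\tr w&=x\tr(v\tr w)-(x\tr v)\tr w,\tag{G2}\label{G2}\\
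u\tr(vw)&=(u^{(1)}\tr v)(u^{(2)}\tr w).\tag{G3}\label{G3}
\end{align}
There is at most one. Indeed \eqref{G1} and \eqref{G3} force $x\tr$ to be a
derivation of $\U(L)$, and then \eqref{G2} shortens the left argument. We do
not assume that an extension exists.

\section{The Hopf algebra of derivations}\label{sec:der}

\subsection{The main theorem}
Let $\A$ be a commutative associative $\K$-algebra, with or without unit. Let
$\D$ be a Lie subalgebra of $\Der(\A)$, possibly $\Der(\A)$ itself. On
$\g:=\A\otimes\D$ consider the operations
\begin{equation}\label{eq:ops}
\begin{aligned}
(a\otimes D)\tr(b\otimes E)&:=aD(b)\otimes E,\\
[a\otimes D,b\otimes E]&:=ab\otimes(D\circ E-E\circ D).
\end{aligned}
\end{equation}
In the statement, $u=(a_1\otimes D_1)\cdots(a_n\otimes D_n)$ and
$v=(b_1\otimes E_1)\cdots(b_m\otimes E_m)$, and the formulae are extended
linearly. For $I=\{i_1<\dots<i_p\}$ we write $a_ID_I$ for the operator
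$a_{i_1}\cdots a_{i_p}\cdot(D_{i_1}\circ\cdots\circ D_{i_p})$, which is the
identity if $I=\emptyset$.

\begin{theorem}[Jacques--Zambotti]\label{thm:main}
\leavevmode
\begin{enumerate}
\item The operations \eqref{eq:ops} make $\g$ a post-Lie algebra.
\end{enumerate}
Moreover, the following hold for every sub-post-Lie algebra $L\subseteq\g$.
\begin{enumerate}\setcounter{enumi}{1}
\item The Guin--Oudom extension exists on $\U(L)$, and the product
$u\star v:=u^{(1)}(u^{(2)}\tr v)$ makes
$(\U(L),\star,\Delta,\one,\varepsilon)$ a Hopf algebra. Inside $\U(\g)$ we have
\begin{equation}\label{eq:explicit}
u\star v=\sum_{I_0\sqcup\dots\sqcup I_m=\{1,\dots,n\}}
u_{I_0}\prod_{j=1}^m\big(a_{I_j}D_{I_j}(b_j)\otimes E_j\big),
\end{equation}
and $u\tr v$ is the sum of the terms with $I_0=\emptyset$.
\item The formulae $\rb(\one):=\mathrm{id}$ and
\begin{equation}\label{eq:rho}
\rb(u):=a_1\cdots a_n\cdot(D_1\circ\cdots\circ D_n)
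\end{equation}
define an algebra morphism $\rb:(\U(L),\star)\to(\End(\A),\circ)$, and
\begin{equation}\label{eq:leibniz}
\rb(u)(bc)=\rb(u^{(1)})(b)\;\rb(u^{(2)})(c),\qquad b,c\in\A.
\end{equation}
\item The bracket $\db{\cdot,\cdot}$ is a Lie bracket on $L$, and
$\Phi(x_1\cdots x_n):=x_1\star\cdots\star x_n$ defines a Hopf algebra
isomorphism from the enveloping algebra of $(L,\db{\cdot,\cdot})$ onto
$(\U(L),\star,\Delta)$.
\end{enumerate}
\end{theorem}

By (3) and (4), $\rb\circ\Phi$ is the algebra morphism extending
$a\otimes D\mapsto a\cdot D$. This property is the definition of $\rb$ in
\cite{JZ}, so the two representations coincide.

\subsection{The action and the product}
Since $\A$ is commutative, the bracket in \eqref{eq:ops} is the commutator of
the associative algebra $\A\otimes\End(\A)$. It is therefore a Lie bracket, and
the inclusion of $\g$ extends to an algebra morphism from $\U(\g)$ to
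$\A\otimes\End(\A)$ with a unit adjoined. Composing with the linear map
$a\otimes P\mapsto a\cdot P$, we see that \eqref{eq:rho} defines a linear map
$\rb$ on $\U(\g)$. Formula \eqref{eq:leibniz} is the Leibniz rule for
$D_1\circ\cdots\circ D_n$, multiplied by $a_1\cdots a_n$.

We let $u\in\U(\g)$ act on the coefficient of a letter:
\begin{equation}\label{eq:letter}
u\tr(b\otimes E):=\rb(u)(b)\otimes E.
\end{equation}
This agrees with \eqref{eq:ops} when $u$ is a letter. By \eqref{eq:leibniz},
\begin{equation}\label{eq:bracket}
u\tr[y,z]=[u^{(1)}\tr y,\,u^{(2)}\tr z],\qquad y,z\in\g.
\end{equation}
For words we set $u\tr\one:=\varepsilon(u)\one$ and
\begin{equation}\label{eq:word}
u\tr(y_1\cdots y_m):=(u^{(1)}\tr y_1)\cdots(u^{(m)}\tr y_m)\in\U(\g).
\end{equation}
At first the right argument lies in the tensor algebra of $\g$, and \eqref{G3}
holds there by construction. Since the superscripts may be exchanged,
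\eqref{eq:bracket} says that $u\tr(yz-zy-[y,z])=0$ for every $u$. By \eqref{G3},
the ideal defining $\U(\g)$ is thus sent to zero. So $\tr$ is a product on
$\U(\g)$ satisfying \eqref{G1} and \eqref{G3}.

We set $u\star v:=u^{(1)}(u^{(2)}\tr v)$. Formula \eqref{eq:explicit} is this
definition written out. For $x\in\g$ it reads
\begin{equation}\label{eq:xw}
x\star w=xw+x\tr w.
\end{equation}

\subsection{The key identity}

\begin{lemma}\label{lem:key}
For all $u,v\in\U(\g)$ we have $\rb(u\star v)=\rb(u)\circ\rb(v)$.
\end{lemma}

\begin{proof}
Let $v=(b_1\otimes E_1)\cdots(b_m\otimes E_m)$, so that
$u\star v=u^{(0)}\prod_{j=1}^m\big(\rb(u^{(j)})(b_j)\otimes E_j\big)$. Take
$c\in\A$ and put $c':=E_1\circ\cdots\circ E_m(c)$. The map $\rb$ moves all
coefficients to the left and keeps the derivations in order. Hence, by
\eqref{eq:leibniz},
\begin{align*}
\rb(u\star v)(c)
&=\rb(u^{(1)})(b_1)\cdots\rb(u^{(m)})(b_m)\;\rb(u^{(0)})(c')\\
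&=\rb(u)(b_1\cdots b_m\,c')=\rb(u)\big(\rb(v)(c)\big).\qedhere
\end{align*}
\end{proof}

In view of \eqref{eq:letter}, the lemma gives
\begin{equation}\label{eq:action}
(u\star v)\tr z=u\tr(v\tr z),\qquad z\in\g.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}, part (1)]
Axiom \eqref{P1} is \eqref{eq:bracket} with $u=x$. For $u=x$ and $v=y$,
identities \eqref{eq:xw} and \eqref{eq:action} give
$(xy)\tr z=\mathsf a(x,y,z)$. As $xy-yx=[x,y]$, axiom \eqref{P2} follows.
\end{proof}

\subsection{The Hopf algebra and its subalgebras}\label{sec:sub}

\begin{proof}[Proof of Theorem \ref{thm:main}, parts (2)--(4)]
We first work in $\U(\g)$. From the definitions, $\one$ is a unit for $\star$
and $\varepsilon(u\star v)=\varepsilon(u)\varepsilon(v)$. Every factor on the
right of \eqref{eq:word} is a letter, so coshuffling that product amounts to
coshuffling $y_1,\dots,y_m$. Thus
$\Delta(u\tr v)=(u^{(1)}\tr v^{(1)})\otimes(u^{(2)}\tr v^{(2)})$. Multiplying
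on the left by a further coproduct of $u$, we get
\begin{equation}\label{eq:bialg}
\Delta(u\star v)=(u^{(1)}\star v^{(1)})\otimes(u^{(2)}\star v^{(2)}).
\end{equation}
Consequently \eqref{eq:action} passes from letters to words $w=z_1\cdots z_m$:
\begin{equation}\label{eq:actionw}
(u\star v)\tr w=\prod_{j=1}^m(u^{(j)}\star v^{(j)})\tr z_j
=\prod_{j=1}^m u^{(j)}\tr(v^{(j)}\tr z_j)=u\tr(v\tr w).
\end{equation}
By \eqref{eq:xw}, the case $u=x$ is \eqref{G2}. Using \eqref{eq:bialg},
\eqref{eq:actionw} and then \eqref{G3},
\begin{equation}\label{eq:assoc}
\begin{aligned}
(u\star v)\star w
&=u^{(1)}\,(u^{(2)}\tr v^{(1)})\,\big(u^{(3)}\tr(v^{(2)}\tr w)\big)\\
&=u^{(1)}\big(u^{(2)}\tr(v\star w)\big)=u\star(v\star w).
\end{aligned}
\end{equation}
So $(\U(\g),\star,\Delta)$ is a bialgebra.

Now let $L$ be a sub-post-Lie algebra. By \eqref{eq:xw} we have
$\db{x,y}=x\star y-y\star x$. Hence $\db{\cdot,\cdot}$ is a Lie bracket on $L$,
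and the universal property gives the algebra morphism $\Phi$, with values in
$(\U(\g),\star)$. For $x\in L$ the derivation $x\tr$ preserves each
$\U^{(n)}(L)$, so \eqref{eq:xw} yields
\[
x_1\star\cdots\star x_n\in x_1\cdots x_n+\U^{(n-1)}(L),
\qquad x_1,\dots,x_n\in L.
\]
Thus $\Phi$ is unitriangular in the PBW bases of the two enveloping algebras of
$L$, and it is a bijection onto $\U(L)$.

In particular $\U(L)$ is the $\star$-algebra generated by $L$. It is stable
under $\star$, and also under $\tr$ by \eqref{eq:actionw}, so all the
identities above restrict to it. Finally, $\Delta\circ\Phi$ and
$(\Phi\otimes\Phi)\circ\Delta$ are algebra morphisms which agree on $L$, and
likewise for the counits. So $\Phi$ is an isomorphism of bialgebras, and it
carries the antipode of its source to an antipode for $\star$. Together with
Lemma \ref{lem:key}, this proves the theorem.
\end{proof}

\begin{remark}
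If $u$ is group-like in some completion, then $\sigma=\rb(u)$ is an algebra
endomorphism, and Lemma \ref{lem:key} reduces to
$\sigma\circ(b\cdot P)=\sigma(b)\cdot(\sigma\circ P)$. This is the mechanism
behind the weak post-groups of \cite{AEM} and the composition law of
\cite[\S 2]{LOT}.
\end{remark}

\section{Derivations and multi-indices}\label{sec:multi}

\subsection{The derivations, with one more variable}
Let $\K=\R$, $d\ge1$ and $\N^d_*:=\N^d\setminus\{\0\}$, and let
$\e_1,\dots,\e_d$ be the unit vectors. Let
$\A:=\R[\z_k,\z_\n]_{k\in\N,\,\n\in\N^d_*}$, with monomial basis $(\z^\gamma)$.
In \cite{LOT} the $\z_\n$ are the coefficients of a polynomial taken modulo
constants. We restore the constant term as a variable $s$, also written $\z_\0$
and not to be confused with $\z_0$ (compare \cite{BL}). On $\A^+:=\A[s]$ define
\begin{gather*}
D^{(\0)}:=\partial_s+\sum_{k\ge0}(k+1)\z_{k+1}\partial_{\z_k},\qquad
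D^{(\n)}:=\partial_{\z_\n}\quad(\n\ne\0),\\
\partial_i:=\sum_{\n\in\N^d}(n_i+1)\z_{\n+\e_i}D^{(\n)}\quad(1\le i\le d).
\end{gather*}
These derivations preserve $\A$, where they are those of \cite{LOT,JZ}. Their
restrictions to $\A$ are linearly independent, as one sees by evaluating on
$\z_0$ and then on the $\z_\n$. So adjoining $s$ does not change their span
$\D$.

The $D^{(\n)}$ commute, and $D^{(\n)}\z_\m=\delta_{\n,\m}$ for all
$\n,\m\in\N^d$. Hence $[D^{(\n)},\partial_i]=n_iD^{(\n-\e_i)}$. For $i\neq j$
this gives
\[
[\partial_i,\partial_j]=\sum_{\n}(n_j+1)
\Big((n_i+1)\z_{\n+\e_i+\e_j}D^{(\n)}-n_i\z_{\n+\e_j}D^{(\n-\e_i)}\Big)=0.
\]
Thus $\D$ is a Lie algebra, and Theorem \ref{thm:main} applies to
$\A^+\otimes\D$.

\subsection{Homogeneity}
Fix $\alpha>0$ and write $|\n|=n_1+\dots+n_d$. The \emph{homogeneity} and the
\emph{size} of a monomial $s^j\z^\gamma$ are respectively
\[
|\gamma|:=\alpha\sum_k\gamma_k+\sum_{\n\ne\0}|\n|\gamma_\n,\qquad
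\|\gamma\|:=|\gamma|+\sum_k k\gamma_k.
\]
Only finitely many $\gamma$ have size below a given bound. The derivation
$D^{(\n)}$ lowers the homogeneity by exactly $|\n|$ and the size by at most
$|\n|$. The derivation $\partial_i$ raises the homogeneity by $1$ and does not
lower the size.

Let $L_0$ be spanned by the \emph{shifts} $1\otimes\partial_i$, of degree $1$,
and the \emph{tilts} $\z^\gamma\otimes D^{(\n)}$, of degree $|\gamma|-|\n|$.
Let $\B_L$ be the set of those of positive degree, and let $L$ be its span.

\begin{prop}
The spaces $L_0$ and $L$ are sub-post-Lie algebras of $\A^+\otimes\D$.
\end{prop}

\begin{proof}
For $x\in L_0$ we have $x\tr(1\otimes\partial_i)=0$ and
$x\tr(\z^\gamma\otimes D^{(\n)})=\rb(x)(\z^\gamma)\otimes D^{(\n)}$. Up to
antisymmetry, the only non-zero brackets are
\begin{equation}\label{eq:comm}
[\z^\gamma\otimes D^{(\n)},1\otimes\partial_i]
=n_i\,\z^\gamma\otimes D^{(\n-\e_i)}.
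\end{equation}
So both operations preserve $L_0$. They add degrees, so they preserve $L$.
\end{proof}

It follows that $\U:=\U(L)$ is graded, that $\star$ adds degrees, and that
$\rb(u)$ raises the homogeneity by the degree of $u$. Order $\B_L$ with the
shifts first. For finitely supported $\mu:\B_L\to\N$, the ordered products
$e_\mu:=\prod_x x^{\mu(x)}/\mu(x)!$ form a basis of $\U$, and
\begin{equation}\label{eq:emu}
\Delta e_\mu=\sum_{\mu'+\mu''=\mu}e_{\mu'}\otimes e_{\mu''}.
\end{equation}

\section{The structure group}\label{sec:group}

\subsection{Finiteness}
For $N\in\N$, let $\A^+_N$ be the ideal spanned by the monomials of size $>N$.
Call a tilt $\z^\gamma\otimes D^{(\n)}$ \emph{large} if $\|\gamma\|>N$. Let
$\U_N$ be the span of the words in $\B_L$ which have degree $>N$ or contain a
large letter.

\begin{lemma}\label{lem:finite}
The space $\U_N$ is spanned by all the $e_\mu$ except finitely many, and
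$\bigcap_N\U_N=0$. It is a two-sided ideal for $\star$, and
\begin{equation}\label{eq:cont}
\rb(\U)\A^+_N\subseteq\A^+_N,\qquad \rb(\U_N)\A^+\subseteq\A^+_N.
\end{equation}
\end{lemma}

\begin{proof}
Reordering a word by \eqref{eq:comm} preserves its degree and the coefficients
of its tilts. So $\U_N$ is spanned by the $e_\mu$ which have degree $>N$ or
contain a large letter. A fixed $e_\mu$ does neither when $N$ is big enough.
The letters which are not large are finite in number and have positive degree,
so only finitely many $e_\mu$ lie outside $\U_N$.

Let $u$ be a word with tilts $\z^{\gamma_j}\otimes D^{(\n_j)}$. In $\rb(u)$ the
derivations lower the size by at most $\sum_j|\n_j|$, and the coefficients
raise it by $\sum_j\|\gamma_j\|\ge\sum_j|\n_j|$. This is the first inclusion.
If $u$ contains a large letter, then every value of $\rb(u)$ is divisible by
the coefficient of that letter. If $u$ has degree $>N$, then the monomials in
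these values have homogeneity $>N$, hence size $>N$. This is the second
inclusion.

For the ideal property, degrees add, so we may assume that the word $u$ or the
word $v$ contains a large letter. In each term of \eqref{eq:explicit} this
letter either stays in $u_{I_0}$ or enters one of the $m$ other factors. That
factor vanishes if $E_j$ is some $\partial_i$, since then $b_j=1$. Otherwise it
is a combination of large letters, by \eqref{eq:cont}.
\end{proof}

Hence $\star$ extends to the space $\widehat\U:=\varprojlim\U/\U_N$ of formal
series $f=\sum_\mu f_\mu e_\mu$. This algebra acts through $\rb$ by continuous
operators on $\overline\A{}^+:=\varprojlim\A^+/\A^+_N$, the algebra of formal
series in the $\z^\gamma$ with coefficients in $\R[s]$. The action preserves
$\overline\A:=\R[[\z_k,\z_\n]]$.

By the lemma, $\star$ can also be transposed to the span of the coordinates
$f\mapsto f_\mu$. So can the antipode, since it sends a word to a signed sum of
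$\star$-products of subwords partitioning it, and therefore preserves $\U_N$.
This gives the dual Hopf algebra of \cite{JZ}, which is a polynomial algebra by
\eqref{eq:emu}. Its linear dual is $\widehat\U$.

\begin{remark}
We have used the positivity of the degrees. The finiteness conditions on pairs
of letters in \cite[\S 2.5]{JZ} do not by themselves allow one to transpose
$\star$. For $E=z\partial_z$ they hold in $\R[z]\otimes E$, with basis
$(z^k\otimes E)_k$, and yet $z\otimes E$ occurs in
$(1\otimes E)^n\star(z\otimes E)$ for every $n$. For this reason we treat
duality only in the setting of the application. Theorem \ref{thm:main} is not
affected.
\end{remark}

\subsection{The group of characters}
Let $f_0$ denote the coefficient of $\one$, and set
$H:=\{f\in\widehat\U:f_0=1\}$. By \eqref{eq:emu}, the characters of the dual
Hopf algebra form the set
\[
G:=\{f\in H:\ f_{\mu+\nu}=f_\mu f_\nu\ \text{for all }\mu,\nu\}
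=\{f\in H:\ \Delta f=f\otimes f\}.
\]
Here $\Delta f$ is a formal series in the $e_\mu\otimes e_\nu$.

\begin{prop}\label{prop:group}
The set $H$ is a group for $\star$, and $G$ is a subgroup. Through $\rb$, the
group $G$ acts on $\overline\A{}^+$ and on $\overline\A$ by algebra
automorphisms.
\end{prop}

\begin{proof}
For $f\in H$, the element $\one-f$ is nilpotent in the finite-dimensional
graded algebra $\U/\U_N$. So the geometric series inverts $f$. By
\eqref{eq:bialg} and continuity, $\Delta$ respects products and hence inverses,
so $G$ is a subgroup. For $f\in G$, formula \eqref{eq:leibniz} becomes
$\rb(f)(bc)=\rb(f)(b)\,\rb(f)(c)$.
\end{proof}

\subsection{Explicit formulae}
For $f\in\widehat\U$, let $f_\m$ be the coefficient of
$\prod_i(1\otimes\partial_i)^{m_i}/m_i!$, and let $f_{\gamma,\n}$ be that of
$\z^\gamma\otimes D^{(\n)}$. For $\n\in\N^d$ set
\[
f^{(\n)}:=\sum_{\m\ne\0}\binom{\n+\m}{\n}f_\m\,\z_{\n+\m}
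+\sum_{|\gamma|>|\n|}f_{\gamma,\n}\,\z^\gamma\in\overline\A.
\]

\begin{prop}\label{prop:formulae}
For $f\in\widehat\U$ and all $\n\in\N^d$, including $\n=\0$, we have
\begin{equation}\label{eq:zn}
\rb(f)(\z_\n)=f_0\,\z_\n+f^{(\n)}.
\end{equation}
If $f\in G$, then for all $k\in\N$
\begin{equation}\label{eq:zk}
\rb(f)(\z_k)=\sum_{\ell\ge0}\binom{k+\ell}{k}\big(f^{(\0)}\big)^\ell\,
\z_{k+\ell}.
\end{equation}
\end{prop}

\begin{proof}
In $\rb(e_\mu)$ the derivations $D^{(\m)}$ act first, and
$D^{(\m)}\z_\n=\delta_{\m,\n}$ is a constant. So the only $e_\mu$ which do not
kill $\z_\n$ are the single letters $\z^\gamma\otimes D^{(\n)}$ and the
products of shifts. Since
$\frac1{\m!}\partial_1^{m_1}\cdots\partial_d^{m_d}\z_\n
=\binom{\n+\m}{\n}\z_{\n+\m}$, we obtain \eqref{eq:zn}.

Next consider the elements of $\overline\A{}^+$
\[
w_k:=\sum_{\ell\ge0}\binom{k+\ell}{k}(-s)^\ell\,\z_{k+\ell},
\qquad\text{for which}\qquad
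\z_k=\sum_{\ell\ge0}\binom{k+\ell}{k}s^\ell\,w_{k+\ell}
\]
by the binomial formula. The identity
$(\ell+1)\binom{k+\ell+1}{k}=(k+\ell+1)\binom{k+\ell}{k}$ gives
$D^{(\0)}w_k=0$. The other $D^{(\n)}$ also kill $w_k$, and hence so do the
$\partial_i$. Thus $\rb(f)$ fixes $w_k$ for $f\in G$. By Proposition
\ref{prop:group} and \eqref{eq:zn},
\[
\rb(f)(\z_k)=\sum_{\ell\ge0}\binom{k+\ell}{k}\big(s+f^{(\0)}\big)^\ell\,
w_{k+\ell}.
\]
The left side does not involve $s$, and setting $s=0$ gives \eqref{eq:zk}.
\end{proof}

\subsection{The module structure}
Write $\langle a,1\rangle$ for the constant term of $a\in\overline\A$. To match
the conventions of \cite{Hai14}, the paper \cite{JZ} introduces the operators
\[
\Lambda_f(a):=\rb(f)(a)+\langle a,1\rangle f^{(\0)},\qquad
f\in\widehat\U,\ a\in\overline\A.
\]

\begin{prop}
For all $f,g\in\widehat\U$ we have $\Lambda_{f\star g}=\Lambda_f\circ\Lambda_g$.
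\end{prop}

\begin{proof}
Consider the injection $\iota(a):=a+\langle a,1\rangle s$ of $\overline\A$ into
$\overline\A{}^+$. Non-empty words raise the homogeneity and $f^{(\0)}$ has no
constant term, so $\langle\Lambda_f(a),1\rangle=f_0\langle a,1\rangle$. Then
\eqref{eq:zn} with $\n=\0$ reads $\iota\circ\Lambda_f=\rb(f)\circ\iota$. The
claim follows because $\rb$ is an algebra morphism.
\end{proof}

By \eqref{eq:cont}, each $\Lambda_f$ is the transpose of an operator $\Gamma_f$
on $\A$, for the pairing in which the monomials are orthonormal. Therefore
$\Gamma_{f\star g}=\Gamma_g\circ\Gamma_f$, and $(\Gamma_f)_{f\in G}$ is the
structure group obtained in \cite{JZ}.

\end{document}
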